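\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Unimodality of Partitions in Self-Conjugate Ferrers Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We study the rank generating function $G_\lambda$ of the partitions that fit in the Ferrers diagram of $\lambda$. Stanton showed in 1990 that $G_\lambda$ need not be unimodal, and conjectured that it is unimodal whenever $\lambda$ is self-conjugate. We prove that his conjecture holds with at most finitely many exceptions. No assumption is made on the number of parts of $\lambda$ or on their ratios.

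\section{Introduction}
For partitions $\mu$ and $\lambda$, write $\mu\subseteq\lambda$ if $\mu_i\le\lambda_i$ for all $i$. Let $a_n$ count the $\mu\subseteq\lambda$ of size $|\mu|=n$, and put $G_\lambda(q)=\sum a_nq^n$. We call $G_\lambda$ \emph{unimodal} if no strict descent of $(a_n)$ is followed later by a strict ascent. The \emph{conjugate} $\lambda'$ lists the column lengths of $\lambda$, and the \emph{Durfee size} of $\lambda$ is the side of the largest square in its diagram.

A rectangle gives a Gaussian binomial coefficient, which is unimodal by Sylvester's theorem. Stanton~\cite{Stanton} found that unimodality fails for $(8,8,4,4)$ and for infinitely many other shapes. He conjectured that it holds whenever $\lambda=\lambda'$, and in particular for staircases. Even the staircase case is recorded as open in~\cite{BV}.

For every $\lambda$, the $a_n$ increase weakly up to the middle rank~\cite{PR,BE}. Most other results fix the number of parts. Stanton treated three parts. Zbarsky~\cite{Zbarsky} treated large near-rectangular shapes with a fixed number $b\ge5$ of parts, as well as shapes with $2\lambda_1\ge|\lambda|$. Stanley and Zanello~\cite{SZ} and Alpoge~\cite{Alpoge} studied the analogue for distinct parts. Only finitely many self-conjugate partitions have a given number of parts, so the conjecture calls for estimates that are uniform in the shape.

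Our main result, Theorem~\ref{main}, is that $G_\lambda$ is unimodal for all but finitely many self-conjugate $\lambda$. We do not compute a bound on the exceptions, so the full conjecture remains open for a finite set of shapes.

As in~\cite{Zbarsky}, we prove monotonicity away from the peak and concavity near it. We do so by studying a random $\mu\subseteq\lambda$ with weight $e^{t|\mu|}$, as Melczer, Panova and Pemantle~\cite{MPP} did for rectangles. The use of Brunn--Minkowski inequalities for rank numbers has a precedent in work of Burrull, Gui and Hu~\cite{BGH}, and our resampling arguments are in the spirit of Corwin and Hammond~\cite{CH}. Two ideas handle an arbitrary boundary. The distributions of the gaps $\mu_i-\mu_{i+1}$ measure how hard $\mu$ presses against $\lambda$, and this determines the scale on which $|\mu|$ fluctuates. Self-conjugacy then makes the law of $|\mu|$ nearly a mixture of convolution squares, and the convolution square of a log-concave density is strictly log-concave.

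Section~\ref{sec:gf} collects exact inequalities. In section~\ref{sec:segments} we assume that there are infinitely many counterexamples and show that their valleys lie near the peak. Section~\ref{sec:typical} describes a typical $\mu$. Section~\ref{sec:concave} proves concavity unless one or two rows and columns dominate, and section~\ref{sec:long} treats those cases and finishes the proof. Section~\ref{sec:conj} states two conjectures.

\section{Generating Function}\label{sec:gf}
We write $[j]=\{1,\ldots,j\}$, and $c,C$ denote positive constants that may change from line to line. Let $\lambda$ have $N$ parts and let $t$ be real. For $\nu\in\Z^N$, let $Z(\nu)$ be the sum of $e^{t|\mu|}$ over all $\mu_1\ge\cdots\ge\mu_N\ge0$ with $\mu_i\le\nu_i$. Thus $Z(\lambda)=G_\lambda(e^t)$. Choose $\mu\subseteq\lambda$ with probability $e^{t|\mu|}/Z(\lambda)$. Let $X=|\mu|$, let $H$ be the Durfee size of $\mu$, and let $d_i=\mu_i-\mu_{i+1}$ be the $i$-th \emph{gap}, where $\mu_{N+1}=0$.

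An \emph{arm} with $j$ rows and \emph{floor} $f$ is a sequence $\mu_1\ge\cdots\ge\mu_j\ge f$ with $\mu_i\le\lambda_i$, weighted in the same way. Its last gap is $\mu_j-f$. Subtracting $f$ turns an arm into a measure of the original kind.

When $\lambda_1=N$ we also use the \emph{heights}
\[
h_s=|s|+2\,\#\{(i,j)\in\mu: j-i=s\},\qquad |s|\le N.
\]
They form a path with steps $\pm1$ that stays weakly below the corresponding path $w$ of $\lambda$. We have $X=\frac12\sum(h_s-|s|)$ and $h_0=2H$. The rows and the heights are both Markov chains. Their forward and backward partition functions are log-concave, since they arise from log-concave sequences by convolution and multiplication. In particular each $h_s$ has a log-concave law.

By the FKG and Holley inequalities, increasing events are positively correlated, and the law of $\mu$ increases stochastically when the diagram, a floor, or prescribed heights are raised. Translating the diagram shows that raising a floor or prescribed heights by at most $y$ raises each expected row or height, respectively, by at most $y$.

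We need the discrete Pr\'ekopa--Leindler inequality~\cite{KL}, \cite[Theorem 1.2]{HKS}. For nonnegative functions on $\Z^j$, it says that
\begin{equation}\label{PL}
f_1(x)f_2(y)\le f_3\left(\left\lfloor\tfrac{x+y}2\right\rfloor\right)f_4\left(\left\lceil\tfrac{x+y}2\right\rceil\right)\text{ for all }x,y
\quad\Longrightarrow\quad \sum f_1\sum f_2\le\sum f_3\sum f_4 .
\end{equation}
Both rounded midpoints of two partitions are partitions.

Put $\beta_0=0$ and, for $i\in[N]$,
\[
\beta_i=-\log\P(d_i\ge1),\qquad r_i=\frac1{\beta_i+|t|},\qquad p_i=\beta_i-\beta_{i-1}+t .
\]
We call $p(I)=\sum_{i\in I}p_i$ the \emph{pressure} on a set $I$ of rows.

\begin{lemma}\label{pressure}
We have $p_i\ge0$, and the following hold.
\begin{enumerate}
\item[(a)] $Z(\lambda+x)\le Z(\lambda)\exp(\sum p_ix_i)$ for all $x\in\Z^N$.
\item[(b)] $\P(d_i\ge y)\le e^{-\beta_iy}$ and $\P(\lambda_i-\mu_i\ge y\text{ for all }i\in I)\le e^{-yp(I)}$.
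\item[(c)] $\P(d_i\le y)\le e(y+1)/r_i$ for $0\le y\le r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting $y$ from the first $i$ rows gives $\P(d_i\ge y)=e^{tiy}Z(\lambda-y\one_{[i]})/Z(\lambda)$. Hence
\[
p_i=\log Z(\lambda-\one_{[i-1]})-\log Z(\lambda-\one_{[i]})\ge0 .
\]
By \eqref{PL}, $Z(\nu)Z(\tilde\nu)\le Z(\lfloor\frac{\nu+\tilde\nu}2\rfloor)Z(\lceil\frac{\nu+\tilde\nu}2\rceil)$. In other words, $\log Z$ is $L^\natural$-concave. Such a function becomes concave when it is interpolated affinely on the standard triangulation of each unit cube~\cite[Chapter 7]{Murota}. On the simplex with vertices $\lambda-\one_{[i]}$, $0\le i\le N$, its gradient is $(p_i)$. This proves (a), and (b) is the case $x=-y\one_{[i]}$ or $x=-y\one_I$. Removing a cell from row $i$ gives $\P(d_i=y+1)\le e^t\P(d_i=y)$. Since $\P(d_i=0)\le\beta_i$, we get (c).
\end{proof}

The next proof follows the derivation of negative association from Efron's monotonicity~\cite{JP}.

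\begin{lemma}\label{NA}
Raising the floor of an arm decreases its vector of gaps stochastically. If the $\phi_i$ are nonnegative and are all increasing or all decreasing, then $\E\prod\phi_i(d_i)\le\prod\E\phi_i(d_i)$.
\end{lemma}
\begin{proof}
Given $\mu_{i+1}=y$, row $i$ has a fixed log-concave law restricted to $[y,\infty)$. In the quantile coupling, increasing $y$ by one therefore increases $\mu_i$ by zero or one. Iterating, the increments of successive rows are $1,\ldots,1,0,\ldots,0$, so no gap above increases. In the same way no gap below decreases. Given $\mu_i$, the gaps above and below row $i$ are independent, and the conditional means of $\prod_{j<i}\phi_j(d_j)$ and $\phi_i(d_i)$ are monotone in opposite directions. The inequality follows by induction on $i$.
\end{proof}

From now on $\lambda$ is self-conjugate, so $\lambda_1=N$ and $\mu'$ has the same law as $\mu$.

\begin{lemma}\label{connect}
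Let $\mathcal D$ be a down-set and $\mathcal U$ an up-set that together cover $\{\mu\subseteq\lambda\}$, each with probability at least $c$. If every saturated chain from $\mathcal D$ up to $\mathcal U$ meets $\mathcal M$, then $\P(\mathcal M)\ge N^{-C}$ for large $N$.
\end{lemma}
\begin{proof}
Generate $h$ from $2N$ independent uniform variables, stepping up when the next variable is less than the transition probability. That probability decreases with the height, by log-concavity. So changing one variable adds or removes at most one ribbon.

Replace the variables one at a time by independent copies. With probability at least $c^2$ we start in $\mathcal D$ and end in $\mathcal U$. Hence some fixed replacement passes from $\alpha\in\mathcal D$ to $\omega\in\mathcal U$ with probability at least $c^2/2N$. If $\omega\subseteq\alpha$, then $\alpha\in\mathcal D\cap\mathcal U\subseteq\mathcal M$. Otherwise add the cells of $\omega/\alpha$ in reading order until we reach some $\rho\in\mathcal M$. The pair $(\alpha,\omega)$ has probability at most $\min(\P(\alpha),\P(\omega))\le\P(\rho)$. Each of $\rho/\alpha$ and $\omega/\rho$ occupies at most two intervals of diagonals, so each $\rho$ arises from $O(N^8)$ pairs.
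\end{proof}

\begin{lemma}\label{armfacts}
Suppose $|t|\le1$.
\begin{enumerate}
\item[(a)] In an arm with $j$ rows and floor at most $\lambda_j-\rho$, each gap vanishes with probability at most $Cj(1/\rho+|t|)$.
\item[(b)] Let $\omega_y=\P(\mu_y=y\mid H=y)$ and $\omega_0=0$. Then
\[
\omega_y^2\,\P(H=y)=e^t(1-\omega_{y-1})^2\,\P(H=y-1).
\]
\item[(c)] If $\P(H=y-1)\ge\epsilon\,\P(H=y)>0$ with $\epsilon\le1$, then
\[
\P\big(\mu_y-\max(\mu_{y+1},y)\ge x\mid H\ge y\big)\le e^{-c\sqrt\epsilon\,x}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Compare the arm with a $j\times\rho$ rectangle. There the last gap is positive with probability $e^{tj}(1-e^{t\rho})/(1-e^{t(\rho+j)})\ge e^{-|t|j}\rho/(\rho+j)$. For the other gaps use $\beta_i\le\beta_j+j|t|$, which holds because pressures are nonnegative.

(b) Given $H=y$, the first $y$ rows and the first $y$ columns are independent arms with floor $y$. The identity comes from removing the cell $(y,y)$.

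(c) In the arm with $y$ rows and floor $y$, we have $1-\omega_y\le e^t\,\P(d_{y-1}\ge1)\le e^t(1-\omega_{y-1})$, by $p_y\ge0$ and Lemma~\ref{NA}. With (b) this gives $\omega_y\ge c\sqrt\epsilon$. The variable in (c) is the last gap of an arm with $y$ rows and floor at least $y$, so Lemmas~\ref{NA} and~\ref{pressure}(b) apply.
\end{proof}

Finally, let $\xi$ have weights proportional to $e^{tx}$ on an interval of integers, with $|t|\le1$, and let $u$ be the probability of its least value. Summing the geometric series gives
\begin{equation}\label{geom}
\max_x\P(\xi=x)\le C(u+|t|),\qquad |\E e^{i\theta\xi}|\le C(u+|t|)/|\theta|\quad(|\theta|\le\pi).
\end{equation}

\section{Ascending and Descending Segments}\label{sec:segments}
Until the end of section~\ref{sec:long}, we suppose that there is a sequence of self-conjugate $\lambda$ with $N\to\infty$ for which $G_\lambda$ is not unimodal. Since $a_i\le a_j$ whenever $i<j\le|\lambda|-i$~\cite{BE}, we can choose $n>|\lambda|/2$ with
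\begin{equation}\label{valley}
a_{n-1}\ge a_n<a_{n+1}.
\end{equation}
Choose $t$ so that $\P(X\le n)\ge\frac12$ and $\P(X\ge n)\ge\frac12$. By Lemma~\ref{connect},
\begin{equation}\label{atom}
\P(X=n)\ge N^{-C}.
\end{equation}

We write $x\lesssim y$ for $x\le N^{o(1)}y$, and $x\ll y$ if $x\le N^{-\epsilon}y$ for some fixed $\epsilon>0$. We pass to subsequences freely, so we may always assume that either $x\ll y$ or $x\gtrsim y$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Such estimates are uniform in all indices, and they survive conditioning on an event of probability at least $N^{-C}$. A random variable is \emph{concentrated within $y$} if w.o.p.\ it differs from its mean by $\lesssim y$. The letters $\delta,\epsilon,\eta$ denote small fixed positive numbers.

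\begin{proposition}\label{smallt}
We have $|\lambda|-n\ge\sqrt{N/2}$ and $|t|\ll1$.
\end{proposition}
\begin{proof}
Put $k=|\lambda|-n$. If $\lambda_i-\lambda_{i+1}\ge k$, then removing a cell from row $i$ injects rank $n+1$ into rank $n$, contrary to \eqref{valley}. If $\lambda$ has $b$ corners, counting cover relations gives $(b-k+1)a_{n+1}\le ka_n$, so $b<2k$. Hence $N\le 2k^2$.

If $-t\gtrsim1$, then $\P(X\ge n)\le\sum_{j\ge N/2}e^{C\sqrt j+tj}$ is negligible, which is impossible.

Suppose $t\gtrsim1$. Let $u(\mu)$ count the cells of $\lambda$ that can be added to $\mu$, and let $v(\mu)$ count the cells that can be removed. Conditioning on the other rows shows that w.o.p.\ $\min(\mu_{i-1},\lambda_i)-\mu_i\lesssim1$ for all $i$, where $\mu_0=\infty$. So $\lambda/\mu$ meets $\lesssim u$ columns, and by symmetry $\lesssim u$ rows. At rank $n+1$ this forces $u\gtrsim N^{1/4}$.

Given the heights on the diagonals of one parity, the cells that can be toggled on the other diagonals are present independently with probability $e^t/(1+e^t)$. By Hoeffding's inequality for each parity, w.o.p.
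\[
v-u\ge(u+v)\tanh(t/2)-N^{o(1)}\sqrt{u+v}.
\]
Since $\P(X=n+1)\ge\P(X=n)\ge N^{-C}$, all but a negligible fraction of the $\mu$ of size $n+1$ satisfy $v\ge(1+N^{-o(1)})(u+1)$. Removing a cell increases $u$ by at most one. Therefore
\[
a_n\ge\sum_{|\mu|=n+1}\frac{v(\mu)}{u(\mu)+1}>a_{n+1},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{gaps}
Let $g\ge c$, and let $I$ be an interval of at most $\ell$ indices.
\begin{enumerate}
\item[(a)] A sum of at most $\ell$ gaps with $\beta_i\ge c/g$ is concentrated within $g\sqrt\ell$. Among any $\gg1$ given gaps with $\beta_i\le4$ and $r_i\ge cg$, w.o.p.\ a positive proportion are at least $\max(1,cg)$.
\item[(b)] If $\beta_i\ge c/g$ for all $i\in I$ except possibly the last, and $p(I)\ge c/(g\sqrt\ell)$, then every row in $I$ is concentrated within $g\sqrt\ell$.
\item[(c)] If $\beta_i\ge c/g$ on $I$, then $|\E d_i-\E d_j|\lesssim g^2(p(I)+|t|\ell)$ for $i,j\in I$, up to a negligible error.
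\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) consists of the Bernstein and Chernoff bounds, which apply by Lemmas~\ref{pressure} and~\ref{NA}. In (b), w.o.p.\ $0\le\min_{i\in I}(\lambda_i-\mu_i)\lesssim g\sqrt\ell$, and all differences between rows in $I$ are concentrated by (a).

For (c), we may assume $g(p(I)+|t|\ell)\ll1$. Exchange $d_i$ and $d_j$. W.o.p.\ this changes rows in $I$ by at most some $y\lesssim g$, and it changes no other row. So it multiplies the weight by $1+O(|t|y\ell)$ and gives a partition in $\lambda+y\one_I$. By Lemma~\ref{pressure}(a), those partitions that are not in $\lambda$ have total weight at most $(e^{yp(I)}-1)Z(\lambda)$. Thus the laws of $d_i$ and $d_j$ differ in total variation by $\lesssim g(p(I)+|t|\ell)$, and both are w.o.p.\ $\lesssim g$.
\end{proof}

\begin{lemma}\label{sum}
Let $M\ge N^{20\delta}$ and $\tau\ge c$, and suppose $s=\tau\sqrt M\le N^C$. Let $X_1,\ldots,X_M$ be independent integer variables such that $\Var X_j\ge c\tau^2$, such that $\E\exp(|X_j-\E X_j|/\tau')\le2$ for some $\tau'\lesssim\tau$, and such that
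\[
|\E e^{i\theta X_j}|\le1-N^{-3\delta}\qquad\text{for }N^{-\delta}/\tau\le|\theta|\le\pi .
\]
Then the characteristic function of $Y=\sum X_j$ is negligible for $N^\eta/s\le|\theta|\le\pi$. Also $\P(Y=x+1)=(1+O(N^{o(1)}/s))\,\P(Y=x)$, up to a negligible error.
\end{lemma}
\begin{proof}
For $|\theta|\le N^{-\delta}/\tau$, Taylor expansion bounds the characteristic function by $e^{-cs^2\theta^2}$. For larger $|\theta|$ it is negligible by hypothesis.

Let $\eta<\delta$. Both probabilities are negligible unless $|x-\E Y|\le N^\eta s$. In that case an exponential tilt with parameter $O(N^\eta/s)$ moves the mean to $x$. It changes the density of each $X_j$ by $\lesssim N^{-9\delta}$ in mean square, so the same bounds hold after tilting. Fourier inversion shows that the tilted probability of $x$ is $\gtrsim1/s$ and differs from that of $x+1$ by $\lesssim1/s^2$. Now undo the tilt and let $\eta$ tend to zero.
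\end{proof}

A \emph{family} with parameters $(J,\ell,g)$ consists of $J$ disjoint intervals $I\subseteq[N]$, each of $\ell$ indices, such that $\beta_i\le4$ and $g/10\le r_i\le10g$ for $i\in I$. If $\ell\ge2$, we also require $p(I)\le1/(g\sqrt\ell)$. Its \emph{scale} is $\sigma=g\sqrt{J\ell^3}$.

\begin{proposition}\label{family}
If a family has $J\ell\gg1$, then $|t|\sigma\lesssim1$. Moreover $\E[\psi e^{i\theta X}]$ is negligible for $N^\eta/\sigma\le|\theta|\le\pi$, whenever $\psi$ is a bounded function of at most three heights.
\end{proposition}
\begin{proof}
For each small $\eta$ we will divide the partitions into classes on which the three heights are constant. Apart from classes of negligible total probability, the conditional law of $X$ will be that of a sum as in Lemma~\ref{sum}, with $s\gtrsim N^{-\eta}\sigma$. This gives the second claim. By \eqref{atom} it also gives
\[
a_{x+1}/a_x=\exp\big(-t+O(N^{\eta+o(1)}/\sigma)\big)\qquad\text{for }x=n-1,\ n,
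\]
which contradicts \eqref{valley} if $|t|\sigma\gg1$.

\emph{Short intervals.} If $\ell\lesssim1$, we may take $\ell=1$ and $J\gg1$. Keep at least half of the chosen rows, with no two adjacent, and condition on all other rows. The remaining rows are independent. By Lemma~\ref{gaps}(a), w.o.p.\ $cJ$ of them range over intervals of length at least $\max(1,cg)$. Cut each such interval into pieces of about that length, and condition on the piece. Condition also on the rows with shorter ranges, and on the at most three rows that can affect the three heights. Since $|t|g=O(1)$, each remaining variable is comparable to a uniform one, and Lemma~\ref{sum} applies with $\tau=g$.

\emph{Long intervals.} Let $\ell\gg1$. The previous case, applied to all $J\ell$ rows, shows that $|t|g\ll1$. If $|t|g\ell^{3/2}\gg1$, subdivide into intervals of length $\lfloor(|t|g)^{-2/3}\rfloor$. The new family still has $|t|\sigma\gg1$, so it suffices to construct the classes when $|t|g\ell^{3/2}\lesssim1$.

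Let $k=\lfloor N^{-\eta}\ell\rfloor\gg1$, and split the intervals into $M\ge cJN^\eta$ blocks of $2k$ indices. In each block, pair the $a$-th gap above the middle with the $a$-th gap below it. Let $e_a$ be their sum and $\xi_a$ the lower gap. The \emph{environment} consists of all the $e_a$ and all gaps outside the blocks. Given the environment, a block contributes $\sum_a(2a-1)\xi_a$ to $X$, up to a constant. If we ignore $\lambda$, the $\xi_a$ are independent on $[0,e_a]$ with weights $e^{t(2a-1)\xi_a}$. We call this the \emph{free} law. The true conditional law is obtained by conditioning each block separately to fit in $\lambda$. Let $q_j$ be the free probability that block $j$ fits.

W.o.p.\ all $e_a\lesssim g$, so the weights are constant up to a factor $1+o(1)$. For each $|\theta|\le\pi$, a positive proportion of the $a\in[k]$ satisfy $\dist((2a-1)\theta,2\pi\Z)\ge c\min(1,k|\theta|)$. Apply Lemma~\ref{gaps}(a) to these $a$, for $\theta$ in a grid of polynomial size, and also to the $a\ge k/2$. With $\tau=gk^{3/2}$, we find that w.o.p.\ each free contribution has variance at least $c\tau^2$ and characteristic function at most $\exp(-c\min(1,\tau^2\theta^2))$ in modulus. By Hoeffding's inequality it is sub-Gaussian on a scale $\lesssim\tau$.

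We claim that most $q_j$ are close to one. By Lemma~\ref{gaps}(a) and (c), w.o.p.\ every partial sum $\sum_{a\ge a_0}\xi_a$ is within $\lesssim g\sqrt\ell$ of $\sum_{a\ge a_0}e_a/2$. Call an environment good if it arises from a $\mu\subseteq\lambda$ with this property and with all $e_a\lesssim g$. A free sample in a good environment w.o.p.\ has the same property. It then lies in the diagram obtained from $\lambda$ by lengthening the rows of the family by some $y\lesssim g\sqrt\ell$. By Lemma~\ref{pressure}(a), the total free weight of the good environments is at most $\exp(N^{o(1)}J)Z(\lambda)$. The true weight of an environment is its free weight times $\prod q_j$. Hence w.o.p.\ $\sum_j-\log q_j\lesssim J$, and at least half of the blocks have $q_j\ge1-N^{-\eta/2}$.

Condition on the other blocks, and on the at most three blocks that can affect the three heights. For each remaining block, conditioning to fit changes the characteristic function by $O(N^{-\eta/2})$ and the variance by $o(\tau^2)$. So Lemma~\ref{sum} applies with $\delta=\eta/40$.
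\end{proof}

\section{The Typical Partition}\label{sec:typical}
For $j=1,2,3$, let $S_j$ be the larger of $1$ and the supremum of the scales of families that use only indices $i\ge j$. Put $S=S_1$. Proposition~\ref{family} and the bound $r_i\le1/|t|$ give $|t|S\lesssim1$. By a diagonal argument, there is also some $\Lambda=N^{o(1)}$ tending to infinity such that no family has both $J\ell\ge\Lambda^{1/10}$ and $|t|\sigma\ge\Lambda^{1/10}$.

\begin{lemma}\label{beta}
Let $\Lambda|t|/2\le u\le3$.
\begin{enumerate}
\item[(a)] If $u/2\le\beta_i\le\min(2u,4)$ on an interval of $R$ indices, then $R|t|<u/20$ and $S\ge cR^{7/6}/u$.
\item[(b)] If $\beta_j\ge u$, then $\beta_i\ge2u/3$ for all $i>j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $R|t|\le u/10$, the interval without its first index has pressure at most $3u$. Cut it into intervals of length about $cR^{2/3}$. At least half of these form a family with $g=1/u$, and its scale is at least $cR^{7/6}/u$. If $R|t|\ge u/20$, apply this to a subinterval of length $\lceil u/(20|t|)\rceil\ge\Lambda/40$. We get $|t|\sigma\ge c\Lambda^{1/6}$, contrary to the choice of $\Lambda$. This proves (a). Since $\beta_i\ge\beta_{i-1}-t$, a descent from $u$ to below $2u/3$ would produce an interval forbidden by (a).
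\end{proof}

In particular $r_i\lesssim\max(1,r_j)$ for $i>j$. Let $m\ge0$ be maximal such that $\beta_1,\ldots,\beta_m\le3$. Then $\beta_i\ge2$, and hence $\E d_i<1/6$, for every $i>m$.

Let $i_0$ be the last index $i\le m$ with $\beta_i<\Lambda|t|$, or zero if there is none. Call $1,\ldots,i_0$ the \emph{top rows}. By Lemma~\ref{beta}(b) they all have $r_i=N^{o(1)}/|t|$, so $i_0\lesssim1$ by Proposition~\ref{family}. Lemma~\ref{pressure}(c) gives $r_i=O(N)$. We can therefore divide $(i_0,m]$, according to the dyadic size of the running maximum of $\beta_i$, into $O(\log N)$ intervals on each of which $\beta_i$ varies by a factor of at most three. Call these intervals \emph{ranges}.

\begin{lemma}\label{corner}
W.o.p.\ the cells of $\mu$ outside the first $m$ rows and columns fit in a square of side $\lesssim1$. Also $S\gg m+1$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the partition formed by those cells. Summing the gaps after the $m$-th gives $\kappa_1\le\kappa_1'/2+N^{o(1)}$ w.o.p. By symmetry $\kappa'_1\le\kappa_1/2+N^{o(1)}$, which proves the first claim.

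If $m\gg1$, some range has $\gtrsim m$ indices, so $S\gtrsim m^{7/6}$ by Lemma~\ref{beta}(a). If $m\lesssim1$ and $S\lesssim1$, then $\beta_i\gtrsim1$ for $i\le m$. Then w.o.p.\ $\mu_1\lesssim1$ and $X\le\mu_1\mu_1'\lesssim1$, contrary to $\P(X\ge n)\ge\frac12$.
\end{proof}

Let $\nu$ be an independent copy of $\mu$, and put $D_i=\mu_i-\nu_i$. A \emph{run} is an interval of rows on which $D_i$ is nonzero and has constant sign.

\begin{proposition}\label{conc}
For $j=1,2,3$, the row $\mu_j$ and the number of cells outside the first $j-1$ rows and columns are both concentrated within $S_j$. W.o.p.\ every run in $[m]$ has $\lesssim S^{2/3}$ rows.
\end{proposition}
\begin{proof}
\emph{Single rows.} For $i_0<i\le m$, let $\ell_i$ be the least $\ell$ with $p((i-\ell,i])\ge\beta_i/(8\sqrt\ell)$. We have
\[
\beta_k=\beta_i-p((k,i])+t(i-k).
\]
Going upward from $i$ and using Lemma~\ref{beta}(a), we get $\frac34\beta_i\le\beta_k\le\frac98\beta_i$ for $i-\ell_i<k\le i$. Since $\beta_0=0$, it follows that $\ell_i$ exists and is at most $i$. By Lemma~\ref{gaps}(b), $\mu_i$ is concentrated within $\sqrt{\ell_i}/\beta_i$.

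Consider $J$ indices $i\ge j$ in one range, at mutual distances at least $2\ell$, with $\ell\le\ell_i<2\ell$. Let $g$ be one of the values $1/\beta_i$ on that range. The intervals of length $\max(1,\lfloor\ell/4\rfloor)$ that end at these indices form a family, and they use only indices at least $j$. Thus
\begin{equation}\label{count}
Jg^2\ell^3\le CS_j^2 .
\end{equation}
In particular a row $i\ge j$ in $(i_0,m]$ is concentrated within $S_j$.

The same holds for a top row $i\ge j$, where $1/|t|\lesssim S_j$. If $t<0$, then all $\beta_k\ge|t|$, so we can compare $\mu_i$ with $\mu_{i_0+1}$. If $t>0$, go up to the nearest $k\le i$ with $p_k\ge t/2$, which exists because $p_1\ge t$. Then $\lambda_k-\mu_k\lesssim1/t$ w.o.p., and the intervening gaps have $\beta>t/2$. Finally, when $m\lesssim1$, the rows after the $m$-th are w.o.p.\ $\lesssim1$ by Lemma~\ref{corner}.

\emph{Runs.} Condition on all the sums $\mu_i+\nu_i$, and let $e_i$ be the sum of the $i$-th gaps of $\mu$ and $\nu$. Then $D$ is uniform subject to parity conditions and
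\[
D_{N+1}=0,\qquad |D_i-D_{i+1}|\le e_i,\qquad |D_i|\le2\lambda_i-\mu_i-\nu_i .
\]
So $D_i$ is obtained from $D_{i+1}$ by a uniform step in $\{-e_i,-e_i+2,\ldots,e_i\}$, reweighted by an even log-concave function of $D_i$. If $D_{i+1}\ge0$ and $x\ge0$, the average weight of the possible values above $x$ is at most that of the other values. Hence, as long as $D$ stays positive, it is dominated by the walk with independent uniform steps.

Fix a range, with $g$ as above, and fix $\ell$. By Lemma~\ref{gaps}(a), w.o.p.\ every $N^{3\eta}\ell$ consecutive rows of the range have $\sum e_i^2\ge cN^{3\eta}g^2\ell$. Over these rows the independent walk drops by more than $N^\eta g\sqrt\ell$ with probability at least $c$. So w.o.p.\ we never have $0<|D_i|\le N^\eta g\sqrt\ell$ along a run of $N^{4\eta}\ell$ rows. Since $|D_i|\lesssim g\sqrt{\ell_i}$, every run $E$ within a range has $|E|\lesssim\max_{i\in E}\ell_i$. By \eqref{count}, this gives the claim about runs.

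\emph{Area.} Consider the maximal runs in the part of one range with indices at least $j$, for which $\ell\le\max_E\ell_i<2\ell$. Each has area $\sum_E|D_i|\lesssim g\ell^{3/2}$. Choose a maximal set of $J$ indices as in \eqref{count}. These runs are disjoint and lie within $\lesssim\ell$ of the chosen indices, so their total area is $\lesssim Jg\ell^{3/2}$. The sum of their squared areas is therefore $\lesssim S_j^2$.

Sum this over dyadic $\ell$ and over the ranges, and do the same for columns. The top rows and columns and the cells of Lemma~\ref{corner} contribute a total area $\lesssim S_j$. Let $A_k$ be the number of cells outside the first $j-1$ rows and columns in the $k$-th connected component of the symmetric difference of $\mu$ and $\nu$. Each component splits into $O(\log N)$ pieces of the kinds just considered, so w.o.p.\ $\sum A_k^2\lesssim S_j^2$. Given $\mu\cap\nu$ and $\mu\cup\nu$, the components are assigned to $\mu$ or $\nu$ independently and uniformly. Hoeffding's inequality finishes the proof.
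\end{proof}

\section{Concavity}\label{sec:concave}
We use some standard facts about log-concave densities~\cite{LV}. Their marginals are log-concave, and their tails decay exponentially on the scale of the standard deviation. Call $x$ \emph{central} for $Y$ if it lies between the $\frac13$- and $\frac23$-quantiles of $Y$. The density at such a point is comparable to $(\Var Y)^{-1/2}$. If $(V,Y)$ is log-concave and $x$ is central, then $\Var(V\mid Y=x)$ is comparable to the residual variance in the linear regression of $V$ on $Y$. To see this, shear and rescale to isotropic position, where the density is at most $Ce^{-c|z|}$.

\begin{lemma}\label{strict}
Let $Y=U+U'$ have a smooth density $f$, and let $x$ be central for $Y$.
\begin{enumerate}
\item[(a)] If $U,U'$ are independent with the same log-concave density, then $-(\log f)''(x)\ge c/\Var Y$.
\item[(b)] Let $(V,U,U')$ have density proportional to $F(y,u)F(y,u')$, where $e^{y^2/4k}F(y,u)$ is log-concave. If $\omega^2$ is the residual variance of $V$ on $Y$, then $-(\log f)''(x)\ge c\,\omega^2/(k\Var Y)$.
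\end{enumerate}
\end{lemma}
\begin{proof}
By approximation we may assume that the densities are positive and smooth, and that their logarithms have bounded second derivatives.

(a) Let $e^{-\phi}$ be the density of $U$. Given $Y=x$, the variable $z=U-x/2$ has an even density $\rho$ proportional to $e^{-\Phi}$, where $\Phi(z)=\phi(x/2+z)+\phi(x/2-z)$. Put $Q(z)=\frac12(\phi'(x/2+z)+\phi'(x/2-z))$. Differentiating under the integral gives
\[
-(\log f)''(x)=\tfrac14\E\Phi''-\Var Q .
\]
The function $Q$ is even and $|Q'|\le\Phi''/2$, so $\Var Q\le\frac14\Var|\Phi'|$. Also $\E(\Phi')^2=\E\Phi''$ and $\E|\Phi'|=2\rho(0)$. Hence, for every $x$,
\begin{equation}\label{square}
-(\log f)''(x)\ge\rho(0)^2\ge\frac1{12\Var(U\mid Y=x)} .
\end{equation}
At a central point the conditional variance is $O(\Var Y)$.

(b) Let $\mathsf H$ be the Hessian of minus the logarithm of the density of $(V,Y)$, in coordinates $(y,x)$. By Pr\'ekopa's theorem, $\mathsf H-\operatorname{diag}(1/k,0)$ is positive semidefinite. The Brascamp--Lieb inequality~\cite[Theorem 4.2]{BL} gives the first step in
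\[
-(\log f)''(x)\ge\E\Big[\mathsf H_{xx}-\frac{\mathsf H_{xy}^2}{\mathsf H_{yy}}\Bigm|Y=x\Big]\ge\E\Big[\frac{\mathsf H_{xx}}{k\,\mathsf H_{yy}}\Bigm|Y=x\Big].
\]
Given $Y=x$, the variable $V$ is log-concave with standard deviation comparable to $\omega$. Between its quartiles, its density and logarithmic derivative are $O(1/\omega)$. So $\mathsf H_{yy}\le C/\omega^2$ with conditional probability at least $0.4$. Since $U,U'$ are independent and identically distributed given $V$, we have $\Var U\le\Var Y$. By \eqref{square} and Markov's inequality, $\mathsf H_{xx}\ge c/\Var Y$ with conditional probability at least $0.9$. Both bounds hold with probability at least $0.3$.
\end{proof}

For the rest of this section we assume that $S_3\gtrsim S$.

\begin{lemma}\label{fourier}
We have $|\E e^{i\theta X}|\lesssim(S|\theta|)^{-4}$ for $|\theta|\le\pi$.
\end{lemma}
\begin{proof}
Take a family that nearly attains $S_3$. If it has $J\ell\gg1$, apply Proposition~\ref{family}. Otherwise $r_3\gtrsim S$. Let $k=\lceil N^\eta\rceil$. By Lemma~\ref{pressure}(c), there is a constant $c_0$ with $\P(d_3\ge2c_0r_3)\ge\frac12$.

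Suppose that $\lambda_k>\lambda_3-c_0r_3$. On the event just mentioned, $\lambda_i-\mu_i\ge c_0r_3$ for all $4\le i\le k$. So $p([4,k])\le C/r_3$ by Lemma~\ref{pressure}(b), and $r_i\ge cr_3/k$ for these $i$. Proposition~\ref{family} with $\ell=1$ shows that the characteristic function is negligible for $|\theta|\ge N^{2\eta}/S$.

Otherwise $\lambda_b-\lambda_{b+1}\ge c_0r_3/k$ for some $3\le b<k$. Condition on $j=\min(H,b)$ and on the cells outside the first $j$ rows and columns. This leaves two independent arms. By Lemma~\ref{armfacts}(a), each of their gaps vanishes with probability at most $\gamma=Ck^2/r_3$. If $j\ge3$, apply \eqref{geom} to rows $1$ and $3$ of an arm, given its other rows. By Lemma~\ref{NA}, the characteristic function of the arm is at most
\[
C\theta^{-2}\,\E\big[(|t|+\one_{d_1=0})(|t|+\one_{d_3=0})\big]\le C\gamma^2/\theta^2 .
\]
If $j=2$, the first row alone gives $C\gamma/|\theta|$ for each arm. Lemma~\ref{armfacts}(b) gives $\P(H=2)\le C\gamma^2$ and $\P(H\le1)\le C\gamma^4$. Altogether $|\E e^{i\theta X}|\le C(\gamma/\theta)^4$. Since $\eta$ is arbitrary, the lemma follows.
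\end{proof}

For a function $\psi$ of $\mu$, put
\[
f_\psi(x)=\frac1{2\pi}\int_{-\pi}^\pi\E[\psi e^{i\theta(X-x)}]\,d\theta,\qquad f=f_1 .
\]
Then $f(x)=\P(X=x)$ at integers, and \eqref{valley} gives $f(n)^2<f(n-1)f(n+1)$. We will contradict this by showing that $(\log f)''<0$ on $[n-1,n+1]$.

\begin{lemma}\label{transfer}
Let $0\le\psi\le1$, $\E\psi=1-o(1)$ and $|\E[\psi e^{i\theta X}]|\lesssim(S|\theta|)^{-4}$. Let $Y$ be log-concave. Suppose that $Y$ can be coupled with $X$, under the law reweighted by $\psi$, so that $|X-Y|\le N^{-\epsilon}S$ with probability at least $1-N^{-\epsilon}$. Add to $Y$ an independent centered Gaussian with standard deviation $N^{-\epsilon/5}S$, and let $g$ be the density of the sum.

Then $g$ has variance $N^{o(1)}S^2$. Every point of $[n-1,n+1]$ is central for $g$, and on that interval
\[
f_\psi\gtrsim1/S,\qquad |f_\psi^{(j)}|\lesssim S^{-1-j}\quad(j\le2),\qquad (\log f_\psi)''=(\log g)''+O(N^{-\epsilon/6}S^{-2}).
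\]
\end{lemma}
\begin{proof}
The derivative bounds follow by integration. Thus $X$ has probabilities $\lesssim1/S$. It is also concentrated within $S$ and has median $n$. This gives the variance of $g$ and centrality, and hence $g\gtrsim1/S$ on the interval.

The characteristic functions of $X$ and $Y$ differ by $O(N^{-\epsilon}(1+S|\theta|))$. With $\tau=N^{-\epsilon/5}S$, for $j\le2$ we therefore have
\[
\Big|\frac{f_\psi^{(j)}}{\E\psi}-g^{(j)}\Big|\lesssim\int|\theta|^j\Big(\frac{1-e^{-\tau^2\theta^2/2}}{1+(S\theta)^4}+N^{-\epsilon}(1+S|\theta|)e^{-\tau^2\theta^2/2}\Big)d\theta\lesssim N^{-\epsilon/5}S^{-1-j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{arms}
Suppose $\P(H\ge b)\ge\frac12$, and let $\kappa$ be what remains of $\mu$ after its first $b$ rows and columns are removed. Suppose that $\kappa_1$ w.o.p.\ lies in a fixed interval of length $y\ll S^{1/3}$. Condition on $H\ge b$. Then there are independent, identically distributed log-concave variables $U,U'$, independent of $\kappa$, and some $\epsilon>0$, such that
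\[
\big|X-|\kappa|-U-U'\big|\le N^{-\epsilon}S
\]
with probability at least $1-N^{-\epsilon}$.
\end{lemma}
\begin{proof}
Given $\kappa$, the quantity $X-|\kappa|+b^2$ is the sum of the sizes of two independent arms, with floors $b+\kappa_1$ and $b+\kappa_1'$. We may discard floors of probability less than $N^{-3}$.

Take independent arms with two of the remaining floors. By Lemma~\ref{corner}, $b\le m+N^{o(1)}$. By Proposition~\ref{conc}, their boundary paths w.o.p.\ meet within $\lesssim S^{2/3}$ rows of the floor, if the arms have that many rows. Exchanging the paths after their first meeting preserves the joint law. So the expected rows of the two arms agree up to a negligible error, except for $\lesssim S^{2/3}$ rows, where they differ by at most $y$. In the monotone coupling, the expected difference of the sizes is then $\lesssim(y+1)S^{2/3}\ll S$. We may therefore use one fixed floor for both arms.

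Let $A$ be the size of that arm, put $\tau=\sqrt{(b+1)S}\ll S$, and let $\gamma(z)=e^{-z^2/2\tau^2}$. The sizes of the two rounded midpoints of a pair of arms differ by at most $b$. Since $\gamma$ is log-concave and $\gamma(z-e)\gamma(z+e)=\gamma(z)^2e^{-e^2/\tau^2}$, inequality \eqref{PL} shows that $\rho(x)=\E\gamma(x-A)$ satisfies
\[
\rho(x)\rho(x')\le e^{b^2/4\tau^2}\rho\big(\tfrac{x+x'}2\big)^2 .
\]
On any interval, apply this at the point where $\log\rho$ is furthest below its chord, taking $x$ to be the nearer endpoint. It shows that $\log\rho$ is never more than $b^2/4\tau^2\ll1$ below a chord. (This is the Hyers--Ulam stability of convexity.) So $A$ plus a Gaussian of standard deviation $\tau$ is within $O(b/S)$ in total variation of the log-concave law given by the concave envelope of $\log\rho$.
\end{proof}

The rest of the argument depends on the size of $v=1+\sqrt{\Var H}$. Let $b_0$ be a median of $H$.

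\begin{proposition}\label{narrow}
We cannot have $v\ll S^{1/3}$.
\end{proposition}
\begin{proof}
Let $b$ be the least integer with $b\ge\max(0,b_0-N^\eta v)$ such that $\P(H=y-1)\ge N^{-\eta}\P(H=y)$ for all $y>b$. By log-concavity, $\P(H<b)=O(N^{-\eta})$, and w.o.p.\ $H-b\lesssim N^\eta v$. Summing Lemma~\ref{armfacts}(c) over $b<y\le H$ shows that w.o.p.\ $\kappa_1,\kappa_1'\lesssim N^{2\eta}v$. For small $\eta$ this is $\ll S^{1/3}$, and so $|\kappa|\ll S$. By Lemma~\ref{arms}, we can apply Lemma~\ref{transfer} with $\psi=1$ and $Y=U+U'$. Split the added Gaussian equally between $U$ and $U'$. Then Lemma~\ref{strict}(a) gives $-(\log f)''\gtrsim S^{-2}$ on $[n-1,n+1]$.
\end{proof}

\begin{lemma}\label{center}
Suppose $v\gtrsim S^{1/3}$. If $\psi$ is a bounded function of three heights, then $\E[\psi e^{i\theta X}]$ is negligible for $N^\eta/S\le|\theta|\le\pi$. For each small $\delta$ there are integers $b,K$ and an interval $I\subseteq[m]$ with
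\[
v^2\lesssim K\lesssim N^{4\delta}S^{2/3},\qquad p(I)\lesssim N^{7\delta}S^{-1/3},
\]
such that $h_K$ is concentrated within $N^{-\delta}S^{1/3}$ and w.o.p.\ the following hold.
\begin{enumerate}
\item[(i)] $H\ge b$, and the partition $\kappa$ of Lemma~\ref{arms} has $0\le\kappa_1-K\lesssim N^{-\delta}S^{1/3}$.
\item[(ii)] For $i\in I$ we have $d_i\lesssim1$ and $|\mu_i+i-2b_0|\le N^{C\delta}S^{1/3}$.
\item[(iii)] The boundary of $\mu$ on the diagonals $|s|\le K$ lies in rows of $I$, at distance at least $cN^{-2\delta}S^{2/3}$ from the ends of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $H$ is log-concave and $v\gg1$. So Lemma~\ref{armfacts}(c) applies at $y=b_0$ with $\epsilon=\frac12$, and $d_{b_0}\lesssim1$ with probability at least $\frac13$. By Lemma~\ref{pressure}(c), $\beta:=\beta_{b_0}\gtrsim1$. Also $H\ge b_0+cv$ with probability at least $c$, so $b_0\le m$ by Lemma~\ref{corner}. Thus $\beta\le3$.

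Let $L=\lfloor N^{-2\delta}S^{2/3}\rfloor$. Starting from $b_0$, cut the rows into blocks of length $L$ in both directions. Let $j$ be maximal such that the first $j$ blocks on each side lie in $[N]$ and each have pressure at most $\beta/\sqrt L$. Let $I$ be their union. On the first $\min(j,N^{7\delta})$ pairs of blocks we have $\beta_i=(1+o(1))\beta$, because $|t|\lesssim1/S$. These blocks form a family, so $jL^3\lesssim S^2$ and $j\lesssim N^{6\delta}$. This gives the bound on $p(I)$.

On one side of $I$, either the pressure exceeds $\beta/\sqrt L$ within $L$ further rows, or we first reach row $N$. (We cannot first reach row $1$, since $p([i])=\beta_i+ti$.) In the first case apply Lemma~\ref{gaps}(b) to the shortest such stretch. In the second use $\mu_N=d_N\lesssim1$. Either way, the row at that end of $I$ is concentrated within $\sqrt L$. So $\mu_{b_0}$, and hence $H$, is concentrated within $\sqrt{(j+1)L}$. It follows that $j\ge1$ and $jL\gtrsim v^2$. A single block is now a family of scale $\gtrsim N^{-3\delta}S$. Since $\delta$ is arbitrary, Proposition~\ref{family} gives the first claim.

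By Lemma~\ref{gaps}(c), the mean gaps on $I$ differ by at most $N^{C\delta}S^{-1/3}$. So w.o.p.\ the boundary of $\mu$ on $I$ stays within $N^{C\delta}S^{1/3}$ of a fixed line through $(b_0,b_0)$, whose slope is $-N^{o(1)}$. By symmetry it also stays that close to the reflected line. This forces the mean gap to be $1+O(N^{C\delta}S^{-1/3})$, which proves (ii). It also shows that $I\subseteq[m]$, since later gaps have mean less than $1/6$.

All rows in one of the two end blocks of $I$ are concentrated within $\sqrt L$. By symmetry and (ii), so are the rows near the middle of the other end block. Take $b=b_0-\lfloor(j-\frac12)L\rfloor$, and take $K$ to be $\E\kappa_1$ minus a suitable $N^{o(1)}\sqrt L$. The remaining claims follow.
\end{proof}

\begin{proposition}\label{wide}
We cannot have $v\gtrsim S^{1/3}$.
\end{proposition}
\begin{proof}
Fix a small $\delta$ and apply Lemma~\ref{center}. Put $T(h)=\frac12\sum_{|s|<K}h_s$. By (i), w.o.p.\ $|\kappa|$ differs from $T(h)$ by a constant and an error $\lesssim S^{2/3}$. By Lemma~\ref{arms}, $X$ is approximated by $T(h)+U+U'$, after absorbing the constant into $U$ and $U'$. We will replace $h$ by a Gaussian bridge.

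\emph{Step 1: fixing the endpoints.} Let $h^*$ be a median of $h_K$. The law of $(h_{-K},h_K)$ is symmetric and log-supermodular, so $\P(a,a)\P(a',a')\ge\P(a,a')^2$. Hence the pair $(h^*,h^*)$ has probability at least $N^{-C}$. Call a pair typical if its probability is at least $N^{-C}$, for a large fixed $C$.

Compare a typical pair with $(h^*,h^*)$ through their coordinatewise maximum and minimum, whose probabilities are also at least a fixed power of $1/N$. Each expected height changes by $\lesssim N^{-\delta}S^{1/3}$. As in Lemma~\ref{arms}, independent paths w.o.p.\ meet within $\lesssim S^{2/3}$ steps of each end, so the change is negligible further inside. In the monotone coupling, the expected change in $T$ is therefore $\lesssim N^{-\delta}S$. So we may condition $(h_s)_{|s|\le K}$ on $h_{\pm K}=h^*$.

\emph{Step 2: the Gaussian bridge.} Let $Q^{a,a'}$ be the law of a bridge on $[-K,K]$ from $a$ to $a'$ with steps $\pm1$, weighted by $e^{tT}$ and not constrained by $\lambda$. Since $t^2K^3\lesssim N^{12\delta}$, its density with respect to the uniform bridge has $L^2$ norm at most $\exp(N^{C\delta})$. So for a typical pair, a sample of $Q^{a,a'}$ stays within $N^{C\delta}S^{1/3}$ of the height $2b_0$ with probability at least $\frac12$. By (ii) and (iii), it then fits in $\lambda+y\one_I$ for some $y=N^{C\delta}S^{1/3}$. Lemma~\ref{pressure}(a) gives
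\[
\frac{\P(a,a')}{2\,Q^{a,a'}(h\le w)}\le\frac{Z(\lambda+y\one_I)}{Z(\lambda)}\le\exp(N^{C\delta}).
\]
Thus $Q^{a,a'}(h\le w)\ge\exp(-N^{C\delta})$.

Let $\Gamma=\lceil N^{C'\delta}\rceil$ with $C'$ much larger than the preceding constants, and put
\[
R(a,a')=\frac{Q^{a,a'}(h\le w+2\Gamma)}{Q^{a,a'}(h\le w)}\ge1 .
\]
Bridges with a straight stretch longer than $\Gamma$ contribute negligibly to this ratio. Every other bridge with $h\le w+2\Gamma$ fits in $\lambda+3\Gamma^2\one_I$. By Lemma~\ref{pressure}(a) again, the contribution of typical pairs to $\E[R-1]$ is $O(N^{-\delta})$ when $\delta$ is small. The function $R$ is increasing by Holley's inequality, and $\P(h_{-K}\ge h^*,h_K\ge h^*)\ge\frac14$. So $R(h^*,h^*)=1+O(N^{-\delta})$.

A uniform bridge of length $2K$ with equal endpoints can be coupled with a Brownian bridge $W$ so that $\max|h_s-W_s|>x$ has probability at most $K^Ce^{-cx}$~\cite[Theorem 6.3]{LT}; see also~\cite{DW}. Take $x=\Gamma$. Outside the exceptional event,
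\[
\{h\le w\}\subseteq\{W\le w+\Gamma\}\subseteq\{h\le w+2\Gamma\},
\]
and the weights $e^{tT}$ agree up to a factor $1+O(N^{-\delta})$. The exceptional event has negligible relative weight, by the Cauchy--Schwarz inequality and our lower bound on $Q(h\le w)$. From now on, give $(W_s)_{|s|\le K}$ the Gaussian bridge law from $h^*$ to $h^*$, weighted by $e^{tT(W)}\one_{W\le w+\Gamma}$, and put $Y=T(W)+U+U'$.

We have found an $\epsilon=\epsilon(\delta)>0$ with the following property. For any three diagonals $|s|\le K$, there is a coupling in which, with probability at least $1-N^{-\epsilon}$,
\begin{equation}\label{model}
|X-Y|\le N^{-\epsilon}S,\qquad |h_s-W_s|\le N^{-\epsilon}S^{1/3}.
\end{equation}

\emph{Step 3: strict concavity.} Take $\delta_1$ much smaller than $\epsilon$ and $\delta$. Let $k$ be the smaller of $K$ and the integer that Lemma~\ref{center} gives for $\delta_1$. Then $v^2\lesssim k\lesssim N^{4\delta_1}S^{2/3}$, and $h_{\pm k}$ are concentrated within $N^{-\delta_1}S^{1/3}$. Let $\bar h$ be a median of $h_k$, and put
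\[
\psi=\exp\Big(-\frac{(h_k-\bar h)^2+(h_{-k}-\bar h)^2}{2k}\Big),\qquad \varkappa=\frac{S^{2/3}}{kS^2}\gtrsim N^{-4\delta_1}S^{-2}.
\]
Then $\E(1-\psi)\lesssim N^{-2\delta_1}S^2\varkappa$. Reweight $\mu$ by $\psi$, and reweight $W$ by the same function of $W_{\pm k}$. This function has Lipschitz constant $O(k^{-1/2})$, so \eqref{model} persists with a slightly smaller $\epsilon$. Hence Lemma~\ref{transfer} applies. We include half of its Gaussian in each of $U$ and $U'$.

Put $V=W_0-\bar h$ and $V_1=W_k-\bar h$. Given $V$, the two halves of the model are independent and identically distributed. The density of one half is the product of a log-concave function and
\[
\exp\Big(-\frac{(V-V_1)^2+V_1^2}{2k}\Big)=\exp\Big(-\frac{V^2}{4k}\Big)\exp\Big(-\frac{(V_1-V/2)^2}{k}\Big).
\]
By Pr\'ekopa's theorem, the model has the form required in Lemma~\ref{strict}(b).

We claim that $\omega\gtrsim v$. Apply the first claim of Lemma~\ref{center} to the indicator of $H=y$. It gives $\P(H=y,X=x)\lesssim1/(vS)$. Since $X$ is concentrated within $S$, every strip $|h_0-\alpha X-\alpha'|\le z$ with $z\ge1$ has probability $\lesssim z/v$. The regression slope of $V$ on $Y$ is $\lesssim v/S$. So if $\omega\ll v$, then Chebyshev's inequality and \eqref{model} would give a strip with $z\ll v$ and probability at least $\frac12$. This proves the claim.

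Lemmas~\ref{strict}(b) and~\ref{transfer} now give $-(\log f_\psi)''\gtrsim\varkappa$ on $[n-1,n+1]$, because $\delta_1$ is much smaller than $\epsilon$. Finally, the first claim of Lemma~\ref{center}, applied to $1-\psi$, gives
\[
|f^{(j)}-f_\psi^{(j)}|\lesssim N^{-2\delta_1}S^2\varkappa\cdot S^{-1-j}\qquad(j\le2).
\]
So $(\log f)''$ differs from $(\log f_\psi)''$ by $\lesssim N^{-2\delta_1}\varkappa$, and it is negative on $[n-1,n+1]$.
\end{proof}

\section{Long First Rows}\label{sec:long}
When one or two rows and columns dominate, parity effects are as large as the curvature. We handle these cases with explicit generating functions, of the kind used in~\cite{Stanton,Zbarsky}.

For $A\ge B\ge1$, let $g_{A,B}(q)=\sum q^{x_1+x_2}$, summed over $0\le x_2\le x_1<A$ with $x_2<B$. Then
\begin{equation}\label{tworow}
(1-q)g_{A,B}=\sum_{0\le j<B}q^{2j}-\sum_{A\le j<A+B}q^j .
\end{equation}
Put $x^*=\min(2A,A+2B)$, $\mathcal J=[A+B,x^*]$, and $T_1(x)=\frac12\max(0,\min(x,4B-x))$. Note that $T_1\le B$.

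\begin{lemma}\label{four}
Let $\rho=\min(B,x,2A+2B-x)$ and $1\le\Delta\le\rho$. Let $P=g_{A',B'}g_{A'',B''}$, where $A',A''$ are within $O(\Delta)$ of $A$ and $B',B''$ are within $O(\Delta)$ of $B$. Let $x'=x+O(\Delta)$.
\begin{enumerate}
\item[(a)] $[q^{x'}](1-q)P=\phi(x)+O(\Delta\rho)$, where $\phi$ depends only on $A$ and $B$, and
\[
|\phi(x)|\ge c\rho\min(\rho,\dist(x,\mathcal J)).
\]
\item[(b)] If $\dist(x,\mathcal J)=O(\Delta)$, then $[q^{x'}](1-q)^2P=\one_{x'\text{ even}}\,T_1(x)-B+O(\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_2(x)$ be the length of $[0,2B]\cap[x-A-B,x-A]$, and let $T_3(x)=\max(0,B-|x-2A-B|)$. By \eqref{tworow},
\[
[q^{x'}](1-q)^2P=\one_{x'\text{ even}}\,T_1(x)-T_2(x)+T_3(x)+O(\Delta).
\]
On $\mathcal J$ we have $T_2=B$ and $T_3=0$, which gives (b).

Let $\gamma$ be the continuous function of compact support with $\gamma'=\frac12\one_{[0,2B]}-\one_{[A,A+B]}$. The coefficients of each factor of $P$ are within $O(\Delta)$ of $\gamma$. By \eqref{tworow}, the coefficient in (a) is a signed sum of $O(\rho)$ of them. So it equals $\phi(x)+O(\Delta\rho)$, where $\phi=\gamma'*\gamma$. We have $\phi'=T_1/2-T_2+T_3$.

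For $x\le A+B$, integration gives $\phi(x)\ge\min(x,2B)^2/8-\max(0,x-A)^2/2$. If $x=A+B-z$ with $z\le B$, this is at least $Bz/8$. If $z>B$, it is at least $\rho^2/8$.

On the other side, $\phi(x^*)$ equals $-(A-B)^2/2$ if $A\le2B$, and $-B^2/2$ otherwise. Also $\phi'(x^*)\le-B/2$ and $\phi'$ is $4$-Lipschitz, so $-\phi(x^*+z)\ge Bz/4$ for $z\le B/16$. For $z\le B$ we have $\phi'(2A+2B-z)\ge z/4$, so $-\phi(2A+2B-z)\ge z^2/8$. Finally $\phi'$ is nondecreasing on $[x^*,2A+B]$, so $-\phi$ is concave there, and this covers the remaining $x$.
\end{proof}

\begin{proposition}\label{smalldurfee}
For large $N$, the Durfee size of $\lambda$ is at least three.
\end{proposition}
\begin{proof}
The partitions of Durfee size at most one contribute $1+q(1-q^N)^2/(1-q)^2$ to $G_\lambda$, and this polynomial is unimodal. So suppose that $\lambda$ has Durfee size two. With $A=N-1$ and $B=\lambda_2-1$,
\[
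(1-q)^2G_\lambda=(1-q)^2+q(1-q^N)^2+q^4(1-q)^2g_{A,B}^2 .
\]
If $A\ge4B$, then by \eqref{tworow} the coefficients after the linear term are first nonnegative, then nonpositive, then nonnegative. The first differences of $(a_i)$ begin $1,0$ and end at zero. So they change sign only once, and $G_\lambda$ is unimodal.

Let $A<4B$, and apply Lemma~\ref{four} with $\Delta=1$ and $x=n-3$. By Proposition~\ref{smallt}, $\rho\gg1$. By \eqref{valley} and part (a), $\dist(x,\mathcal J)=O(1)$. The second difference $a_{n+1}-2a_n+a_{n-1}$ is positive, so (b) shows that it is $O(1)$, that $x$ is even, and that $T_1(x)\ge B-O(1)$. It follows that $a_{n+1}-a_n=O(1)$, that $x=2B+O(1)$, and that $A=B+O(1)$.

Write $g=g_{A,B}=\sum g_iq^i$. For such $x$, equation \eqref{tworow} gives
\[
a_{n+1}-a_n=\frac{g(1)+g(-1)}2-\sum_{i\le x-A}g_i+O(1).
\]
Here $g(1)=AB-\binom B2$ and $g(-1)=B/2+O(1)$, and the sum is $(x-A+2)^2/4+O(1)$. Hence
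\[
a_{n+1}-a_n=B\Big(A-B-\frac{x-2B+1}2\Big)+O(1).
\]
The main term is an odd multiple of $B/2$, which contradicts $a_{n+1}-a_n=O(1)$.
\end{proof}

\begin{proposition}\label{dominant}
We cannot have $S_j\gg S_{j+1}$ for $j=1$ or $j=2$.
\end{proposition}
\begin{proof}
Suppose that we do. Any family with $J\ell\ge2$ can be shrunk to avoid its first index while losing only a constant factor in scale. So $r_j\gtrsim S_j$, and hence also $r_1\gtrsim S_j$. Choose $\eta$ with $\Delta=N^\eta S_{j+1}\ll r_j$.

Group the partitions with $H\ge j$ according to the partition $\kappa$ that remains after removing $j$ rows and columns. Let $\cR$ be the set of $\kappa$ for which $|\kappa|$, $\kappa_1$ and $\kappa_1'$ are all within $\Delta$ of their means. By Proposition~\ref{conc}, they are w.o.p.\ within $\Delta/2$ of their means. By Lemma~\ref{pressure}(c), $\P(H\ge j)=1-o(1)$, and $\lambda_j-j-\kappa_1\gtrsim r_j$ for $\kappa\in\cR$. By Lemma~\ref{armfacts}(a), raising a floor by one then changes the weight of an arm by a factor $1+O(N^{o(1)}/r_j)$. So all classes in $\cR$ have probability $(1+o(1))/|\cR|$.

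By \eqref{atom}, the other classes contribute only a negligible multiple of $|\cR|$ to $a_{n-1}$, $a_n$ and $a_{n+1}$. Applying \eqref{geom} to the first row gives $\max_x\P(X=x)\lesssim1/r_1$. Since $n$ is a median, it lies at distance $\gtrsim r_1\gg\Delta$ from both ends of the range of sizes of each class in $\cR$.

\emph{The case $j=2$.} Each class in $\cR$ contributes a shift of a polynomial $P$ as in Lemma~\ref{four}, with common values of $A$, $B$ and $x$, and with $\rho\gg\Delta$. The parity of the exponent $x'$ that corresponds to $n+1$ is that of $n+1-|\kappa|$. The partitions with $H\le1$ contribute $O(1)$ to first and second differences. By \eqref{valley} and part (a) of the lemma, $\dist(x,\mathcal J)=O(\Delta)$.

Map each nonempty $\kappa$ to the result of removing the last cell of its last row, and map $\emptyset$ to $(1)$. This is allowed by Proposition~\ref{smalldurfee}. The map changes parity, is at most two-to-one, and sends all but a negligible fraction of $\cR$ into $\cR$. So each parity accounts for at least a fifth of $\cR$. Part (b) of the lemma now gives
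\[
a_{n+1}-2a_n+a_{n-1}\le|\cR|\,(-B/5+O(\Delta))<0,
\]
contrary to \eqref{valley}.

\emph{The case $j=1$.} Put $\chi(\kappa)=N+1+|\kappa|+\kappa_1$. The class of $\kappa$ contributes
\[
\frac{q^{1+|\kappa|+\kappa_1+\kappa_1'}-q^{\chi(\kappa)}-q^{\chi(\kappa')}+q^{2N+1+|\kappa|}}{(1-q)^2}.
\]
The set $\cR$ is closed under conjugation. So for $x=n$ and $x=n+1$, up to a negligible multiple of $|\cR|$,
\[
a_x-a_{x-1}=|\cR|-2\,\#\{\kappa\in\cR:\chi(\kappa)\le x\}.
\]
By \eqref{valley}, we have $\chi\le n$ on a fraction $\frac12+o(1)$ of $\cR$, and $\chi=n+1$ on a negligible fraction.

By Lemma~\ref{connect}, with probability at least $N^{-C}$ we have $\chi(\kappa)\le n<\chi(\kappa^+)$ for some $\kappa^+$ obtained by adding one cell to $\kappa$. If $\chi(\kappa^+)\ne n+1$, then that cell is in the first row, $\chi(\kappa)=n$ and $\chi(\kappa^+)=n+2$. If $\kappa$ has at least two rows, remove a cell from the last row of $\kappa^+$. If $\kappa$ has exactly one row, add a cell to its second row. Both operations give a partition with $\chi=n+1$. Each result arises from $O(N)$ choices of $\kappa$, so $\chi=n+1$ on a fraction at least $N^{-C}$ of $\cR$, a contradiction.

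It remains to consider $\kappa=\emptyset$ with $n=N+1$. Then $\emptyset$ is the only partition with $\chi\le n$. But by Proposition~\ref{smalldurfee}, $\cR$ contains all six partitions inside $(2,2)$. So $\chi\le n$ on at most a sixth of $\cR$, again a contradiction.
\end{proof}

\begin{theorem}\label{main}
The polynomial $G_\lambda$ is unimodal for all but finitely many self-conjugate partitions $\lambda$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence as in section~\ref{sec:segments}. Proposition~\ref{dominant} gives $S_3\gtrsim S_2\gtrsim S$, so section~\ref{sec:concave} applies. Along a subsequence, either $v\ll S^{1/3}$ or $v\gtrsim S^{1/3}$. These alternatives are excluded by Propositions~\ref{narrow} and~\ref{wide}.
\end{proof}

\section{Conjectures}\label{sec:conj}
Stanton's conjecture asserts that the exceptional set in Theorem~\ref{main} is empty. Our estimates lose small powers of $N$ at many points, so an explicit version would be unlikely to bring the remaining cases within reach of a computer.

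Lemmas~\ref{pressure} and~\ref{NA} hold for every $\lambda$, and the proof of Proposition~\ref{family} makes no use of symmetry. Self-conjugacy matters most in Lemma~\ref{strict}, where it rules out a flat peak. This suggests that the methods here could reach the following consequence of Zbarsky's conjecture~\cite{Zbarsky} on shapes with at least five rows and five columns.

\begin{conjecture}
There is an absolute constant $K$ such that $G_\lambda$ is unimodal whenever $\lambda$ has Durfee size at least $K$.
\end{conjecture}

The main new difficulty is a first row much longer than the first column, which can make the peak exponentially flat. We also expect a second boundary to make no essential difference.

\begin{conjecture}
There is an absolute constant $K$ such that the interval $[\nu,\lambda]$ of Young's lattice is rank-unimodal whenever $\lambda/\nu$ contains $K$ pairwise incomparable cells.
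\end{conjecture}

\end{document}
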